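\documentclass[12pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\bv}{\boldsymbol{v}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\conc}{conc}

\title{Short Proofs for the Robust Aggregation of Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An agent knows how each of several information sources depends on the state, but not how the sources are correlated. De Oliveira, Ishii, and Lin show that, with two states and two actions, her best payoff guarantee comes from following the best source alone. They also solve the problem with more actions and more states. We give shorter proofs of their three theorems at full strength. The best-source theorem, including uniqueness, follows from one explicit correlation structure and needs no duality or separation argument. The concavification formula for general states follows by evaluating transport potentials at the extremal beliefs, and it yields the two-state decomposition theorem. None of the proofs uses Blackwell's theorem or the Blackwell supremum.
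\end{abstract}

\section{Introduction}

A lender who consults a credit score and an audit may know the track record of each without knowing how often they fail together. \citet{DIL}, henceforth DIL, ask how to act on such information when the aim is the best guarantee over all correlations. Their leading answer is that, with two states and two actions, one should follow the best source and disregard the others. Their proof builds on the theory of comparison of experiments, and its uniqueness part takes seven further lemmas.

This paper shows that the result comes from a counting argument. To illustrate, suppose a bank has 100 good and 100 bad applicants. Rejecting a good applicant or accepting a bad one costs one unit. Table~\ref{tab:marginals} records what the bank knows. Neither source Blackwell dominates the other. Following the score produces 40 mistakes, and following the audit produces 50.

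\begin{table}[htp]
\centering
\begin{tabular}{|c|c|c|}
\hline
Score & High & Low\\ \hline
Good & 80 & 20\\ \hline
Bad & 20 & 80\\ \hline
\end{tabular}
\hspace{0.8in}
\begin{tabular}{|c|c|c|}
\hline
Audit & Pass & Fail\\ \hline
Good & 90 & 10\\ \hline
Bad & 40 & 60\\ \hline
\end{tabular}
\caption{Two Sources of Information}
\label{tab:marginals}
\end{table}

Can a rule that reads both sources guarantee fewer than 40 mistakes? Call a good and a bad applicant \emph{twins} if they have the same signal. The score allows 40 pairs of twins, 20 High and 20 Low. The audit allows 50 pairs. Keep four fifths of these, 32 Pass and 8 Fail. Now let the same 40 pairs be twins for both sources, and spread the two signals independently among the pairs, among the remaining good applicants, and among the remaining bad ones. Table~\ref{tab:joint} shows the result.

\begin{table}[htp]
\centering
\begin{tabular}{|c|c|c|}
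\hline
Good & Pass & Fail\\ \hline
High & $\mathbf{16}+58$ & $\mathbf{4}+2$\\ \hline
Low & $\mathbf{16}+0$ & $\mathbf{4}+0$\\ \hline
\end{tabular}
\hspace{0.6in}
\begin{tabular}{|c|c|c|}
\hline
Bad & Pass & Fail\\ \hline
High & $\mathbf{16}+0$ & $\mathbf{4}+0$\\ \hline
Low & $\mathbf{16}+8$ & $\mathbf{4}+52$\\ \hline
\end{tabular}
\caption{A Worst-Case Correlation (Twins in Bold)}
\label{tab:joint}
\end{table}

Every rule is wrong about one member of each pair, so it makes at least 40 mistakes. To make no more, it must treat all the remaining applicants correctly. The remaining good applicants have High scores, the remaining bad ones have Low scores, and both audit results occur in each group. So the bank must follow the score. Our proof of Theorem~\ref{thm:one} is this argument in symbols, with one extra step for signals that leave the agent indifferent.

For general state spaces we use a second, independent argument. Duality bounds the payoff of an optimal strategy from below by a sum with one term per source, without loss in the worst case. Evaluating those terms at finitely many beliefs divides the decision problem among the sources. This gives DIL's concavification formula (Theorem~\ref{thm:three}) and, with a short calculation, their solution for two states and many actions (Theorem~\ref{thm:two}). All three theorems are due to DIL and carry their numbering. Our contribution is the proofs.

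Sections~\ref{sec:model} and~\ref{sec:prelim} give the model and the tools. Section~\ref{sec:binary} treats two states, and Section~\ref{sec:general} any finite number. Section~\ref{sec:discussion} compares the arguments with the original ones, and Section~\ref{sec:conclusion} concludes.

\paragraph{Related Literature:}
The closest work is DIL, whose two-state analysis rests on \citet{Blackwell} and on the Blackwell supremum of \citet{BR}. Direct arguments are available in special cases. \citet{ABTZ} prove the value formula of Theorem~\ref{thm:one} for identical sources by correlating them perfectly. \citet{CB} compute the least informative joint distribution of two binary signals. We know of no earlier elementary proof of the whole theorem.

Our correlation structure has classical ingredients. Separating two distributions into a common part and two remainders is the maximal coupling construction \citep[Proposition 4.7]{LPW}. Equivalently, one writes an experiment as a garbling of an erasure channel, as in the theory of Doeblin coefficients \citep{MS}. Coupling sources by independent garblings of a common experiment is the device behind DIL's Lemma 2. What we add is to shrink all the common parts to the same size, with the costs of the two errors as weights. The resulting correlation proves optimality and uniqueness together.

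Transport duality also appears in DIL. Their two-state uniqueness proof evaluates the potentials along the normals of the payoff polyhedron. An earlier version \citep{DIL21} divides a general problem into subproblems that each use one source, and as we recall, it does so by the same duality. Our observation is that, after a shift making the potentials nonpositive, this evaluation proves Theorem~\ref{thm:three} directly. Extremal beliefs are taken from DIL, who relate them to \citet{BBM} and \citet{LM}. The pointwise maximum in our proof of Theorem~\ref{thm:two} is the one behind the lattice structure of the convex order \citep{KR}, although we do not invoke that structure.

\section{Model}\label{sec:model}

The set of states $\Theta$ and the set of actions $A$ are finite. The prior is $\mu_0$, utility is $\rho(\theta,a)$, and $u(\theta,a)=\mu_0(\theta)\rho(\theta,a)$. Both $\rho$ and $u$ extend linearly to mixed actions. Source $j\in\{1,\dots,m\}$ is an experiment $P_j:\Theta\to\Delta Y_j$ with $Y_j$ finite. Write $\Y=Y_1\times\dots\times Y_m$.

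A \textbf{joint experiment} is a map $P:\Theta\to\Delta\Y$ whose $j$th marginal is $P_j(\cdot|\theta)$ for every $j$ and $\theta$. A strategy is a map $\sigma:\Y\to\Delta A$. It is \textbf{robustly optimal} if it attains
\[
V(P_1,\dots,P_m)=\max_\sigma\ \min_P\ \sum_{\theta,\y}P(\y|\theta)\,u(\theta,\sigma(\y)),
\]
where $P$ ranges over joint experiments. With one source, $V(P_j)$ is the usual Bayesian value. A \textbf{best-source strategy} depends only on $y_j$ and responds optimally to it, for some $j$ maximizing $V(P_j)$.

Adding a function of the state to $\rho$ shifts all expected payoffs by the same constant. We therefore assume throughout that
\begin{equation}\label{eq:norm}
\max_{a}\rho(\theta,a)=0\qquad\text{for every }\theta.
\end{equation}

\section{Preliminaries}\label{sec:prelim}

Theorem~\ref{thm:one} needs only the definition in Section~\ref{sec:couplings}. The textbook facts in Section~\ref{sec:lp} serve the other two theorems.

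\subsection{Couplings}\label{sec:couplings}

Let $f_j:Y_j\to\R_+$, for $j=1,\dots,m$, have the same total mass $t$. A \textbf{coupling} of them is a function $\Y\to\R_+$ with marginals $f_1,\dots,f_m$. One coupling is
\[
\Big(\bigotimes_j f_j\Big)(\y)=t^{1-m}\prod_j f_j(y_j),
\]
which we take to be zero when $t=0$. It has mass $t$, and it is positive at $\y$ exactly when every $f_j(y_j)$ is positive.

\subsection{Linear Programming}\label{sec:lp}

We use three standard facts. First, if the program $\max\{c\cdot x:Mx\le b\}$ is feasible and bounded, then its value equals $\min\{b\cdot\lambda:\lambda\ge0,\ M^\top\lambda=c\}$, and both are attained \citep[Chapter 7]{Schrijver}. A special case is \textbf{transport duality}: for $f_j\in\Delta Y_j$ and $h:\Y\to\R$,
\begin{equation}\label{eq:duality}
\min_{f\text{ a coupling}}\ \sum_\y f(\y)h(\y)=\max\Big\{\sum_{j}\sum_{y_j}f_j(y_j)\phi_j(y_j)\ :\ \sum_j\phi_j(y_j)\le h(\y)\text{ for all }\y\Big\}.
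\end{equation}
Second, a linear function bounded below on a nonempty polyhedron containing no line attains its minimum at an extreme point. Third, a point outside a nonempty closed convex set in $\R^n$ is strictly separated from it by a hyperplane \citep[Corollaries 32.3.4 and 11.4.2]{Rock}.

\section{Binary State Environment}\label{sec:binary}

\subsection{Two Actions}

\begin{thm}\label{thm:one}
Let $|\Theta|=|A|=2$. Every best-source strategy is robustly optimal, and
\[
V(P_1,\dots,P_m)=\max_j V(P_j).
\]
If also $P_j(y_j|\theta)>0$ for all $j,y_j,\theta$, and exactly one source attains the maximum, then every robustly optimal strategy is a best-source strategy.
\end{thm}

\begin{proof}
If one action maximizes $u$ in both states, all the values are zero. The first claim follows, and a unique best source forces $m=1$, where the second claim is immediate. Otherwise, by \eqref{eq:norm}, we can label the actions so that $a_i$ gives $u=0$ in state $\theta_i$ and the other action gives $u=-c_i<0$.

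Put $p_j=c_1P_j(\cdot|\theta_1)$ and $q_j=c_2P_j(\cdot|\theta_2)$. After the same scaling, a joint experiment is a coupling $p$ of the $p_j$ together with a coupling $q$ of the $q_j$. A strategy that plays $a_2$ with probability $s(\y)$ has expected loss
\[
\sum_\y\big[p(\y)s(\y)+q(\y)(1-s(\y))\big].
\]
Hence the least loss from source $j$ alone is $r_j=\sum_{y_j}\min\{p_j(y_j),q_j(y_j)\}=-V(P_j)$. A best-source strategy loses $r=\min_j r_j$ under every joint experiment.

\emph{Optimality.} Let $w_j=(r/r_j)\min\{p_j,q_j\}$, with $w_j=0$ if $r=0$. For every $j$, the functions $w_j$, $p_j-w_j$, and $q_j-w_j$ are nonnegative and have masses $r$, $c_1-r$, and $c_2-r$. So we may define
\[
w=\bigotimes_j w_j,\qquad p'=\bigotimes_j(p_j-w_j),\qquad q'=\bigotimes_j(q_j-w_j).
\]
Then $(p,q)=(w+p',\,w+q')$ is a joint experiment. Under it, any strategy $s$ loses
\begin{equation}\label{eq:loss}
r+\sum_\y\big[p'(\y)s(\y)+q'(\y)(1-s(\y))\big]\ \ge\ r.
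\end{equation}
This proves the first claim.

\emph{Uniqueness.} Assume full support, $m\ge2$, and $r_1<r_j$ for all $j\ne1$. Let $s$ be robustly optimal, so that it never loses more than $r$. By \eqref{eq:loss}, $s=0$ wherever $p'>0$, and $s=1$ wherever $q'>0$. Now $w_1=\min\{p_1,q_1\}$, while $0<w_j<\min\{p_j,q_j\}$ everywhere for $j\neq1$. Thus $p'(\y)>0$ whenever $p_1(y_1)>q_1(y_1)$, and $q'(\y)>0$ whenever $p_1(y_1)<q_1(y_1)$. So $s$ plays the best response to $y_1$, regardless of the other signals, unless $y_1$ is a tie, meaning $p_1(y_1)=q_1(y_1)$.

At a tie $y_1$ both actions are best responses, and it remains to show that $s(y_1,z)=s(y_1,z')$ for any profiles $z,z'$ of the other signals. Some $y_1'$ is not a tie, since otherwise $r_1=c_1\ge r_2$. Add $\varepsilon$ to $p$ at $(y_1,z)$ and $(y_1',z')$, and subtract $\varepsilon$ at $(y_1,z')$ and $(y_1',z)$. The marginals are unchanged. Since $p\ge w>0$, we obtain a joint experiment for small $\varepsilon$ of either sign. Because $s(y_1',\cdot)$ is constant, the loss becomes
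\[
r+\varepsilon\,[s(y_1,z)-s(y_1,z')].
\]
This cannot exceed $r$, so the bracket is zero.
\end{proof}

\subsection{More Actions}

Keep $|\Theta|=2$. As in DIL, delete duplicate actions and actions weakly dominated by a mixed action. List the rest as $a_1,\dots,a_n$, with $u(\theta_1,\cdot)$ strictly increasing and $u(\theta_2,\cdot)$ strictly decreasing. For $\ell<n$, \textbf{subproblem} $\ell$ has two actions: action $0$ pays nothing, and action $1$ pays $d_\ell=u(\cdot,a_{\ell+1})-u(\cdot,a_\ell)$. Let $V_\ell(P_j)$ be the value of source $j$ in this subproblem, and let $\sigma_\ell:\Y\to\{0,1\}$ be a pure best-source strategy for it.

\begin{thm}\label{thm:two}
Let $|\Theta|=2$. Then\footnote{DIL normalize $u(\cdot,a_1)=0$, which removes the first sum. The strategies they build from dominating maps satisfy \eqref{eq:dom} by definition.}
\begin{equation}\label{eq:two}
V(P_1,\dots,P_m)=\sum_\theta u(\theta,a_1)+\sum_{\ell=1}^{n-1}\max_j V_\ell(P_j).
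\end{equation}
There are strategies $\sigma$ such that
\begin{equation}\label{eq:dom}
u(\cdot,\sigma(\y))\ge u(\cdot,a_1)+\sum_{\ell=1}^{n-1}\sigma_\ell(\y)\,d_\ell\qquad\text{for all }\y,
\end{equation}
and each of them is robustly optimal.
\end{thm}

\begin{proof}
See Appendix~\ref{app:two}. The argument uses the next section, which does not depend on this one.
\end{proof}

\section{General-State Decision Problems}\label{sec:general}

We first recall the objects in DIL's formula and express them by linear inequalities. We then show that the agent's problem amounts to dividing one vector among the sources.

\subsection{Value Vectors and Payoff Polyhedra}

Let $v(\mu)=\max_a\mu\cdot\rho(\cdot,a)$ for $\mu\in\Delta\Theta$. By \eqref{eq:norm}, $v\le0$, and $v$ vanishes at each degenerate belief $\delta_\theta$. Let $K$ be the finite set of non-degenerate beliefs $k$ for which $(k,v(k))$ is an extreme point of the epigraph of $v$. The \textbf{value vector} of the problem is $\bv=(v(k))_{k\in K}\in\R_-^K$.

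For any $b\in\R^K_-$, let $\conv(b)$ be the largest convex function on $\Delta\Theta$ that is at most $b(k)$ at each $k\in K$ and at most $0$ at each $\delta_\theta$. With $\mu_j$ denoting the random posterior produced by source $j$, set
\[
W_j(b)=\E\big[\conv(b)(\mu_j)\big].
\]
This is DIL's $W(P_j;b)$. We attach to $b$ the polyhedron of payoff vectors
\[
H(b)=\{x\in\R^\Theta:\ x\le0,\ \ k\cdot x\le b(k)\text{ for all }k\in K\}.
\]

\begin{lem}\label{lem:dictionary}
\emph{(i)} $x\in H(\bv)$ if and only if $x\le\rho(\cdot,\alpha)$ for some $\alpha\in\Delta A$.

\emph{(ii)} $\conv(b)(\mu)=\max_{x\in H(b)}\mu\cdot x$ for all $b\in\R^K_-$ and $\mu\in\Delta\Theta$.
\end{lem}

\begin{proof}
See Appendix~\ref{app:dictionary}.
\end{proof}

A \textbf{plan} for source $j$ is a map $x_j:Y_j\to\R^\Theta$. Its expected payoff is
\[
\E[x_j]=\sum_{\theta,y_j}\mu_0(\theta)P_j(y_j|\theta)\,x_j(y_j)(\theta),
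\]
which does not depend on the correlation. Applying part (ii) at each posterior gives
\begin{equation}\label{eq:W}
W_j(b)=\max\{\E[x_j]:\ x_j(y_j)\in H(b)\text{ for all }y_j\}.
\end{equation}

\subsection{Dividing the Problem among the Sources}

A \textbf{split} of $b\in\R^K_-$ is a list $b_1,\dots,b_m\in\R^K_-$ with sum $b$.

\begin{prop}\label{prop:split}
$V(P_1,\dots,P_m)$ is the maximum of $\sum_jW_j(b_j)$ over all splits of $\bv$.
\end{prop}

\begin{proof}
Take any split, and choose plans $x_j$ attaining $W_j(b_j)$ in \eqref{eq:W}. Adding the inequalities that define the sets $H(b_j)$ shows that $\sum_jx_j(y_j)\in H(\bv)$ for every $\y$. By Lemma~\ref{lem:dictionary}(i), some strategy $\sigma$ satisfies
\begin{equation}\label{eq:below}
\sum_jx_j(y_j)\le\rho(\cdot,\sigma(\y))\qquad\text{for all }\y.
\end{equation}
Any such strategy earns at least $\sum_j\E[x_j]=\sum_jW_j(b_j)$ under every joint experiment. So no split is worth more than $V(P_1,\dots,P_m)$.

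Conversely, let $\sigma$ be robustly optimal. The worst coupling is chosen separately in each state $\theta$, so we can apply \eqref{eq:duality} state by state with $h=\rho(\theta,\sigma(\cdot))$. This gives plans that satisfy \eqref{eq:below} and $\sum_j\E[x_j]=V(P_1,\dots,P_m)$.

Subtracting a constant vector from one plan and adding it to another preserves both properties. Use such transfers to plan $1$ to arrange that $\max_{y_j}x_j(y_j)(\theta)=0$ for all $\theta$ and all $j\ge2$. Evaluating coordinate $\theta$ of \eqref{eq:below} at these maximizing signals gives $x_1(y_1)(\theta)\le0$, because $\rho\le0$. So all the plans are nonpositive.

For $k\in K$, let $\underline b_j(k)=\max_{y_j}k\cdot x_j(y_j)\le0$. Each signal can be chosen separately, so \eqref{eq:below} gives
\[
\sum_j\underline b_j(k)=\max_{\y}\ k\cdot\sum_jx_j(y_j)\le v(k)\le0.
\]
We can therefore pick $b_j(k)\in[\underline b_j(k),0]$ with $\sum_jb_j(k)=v(k)$. This is a split of $\bv$, and $x_j$ takes values in $H(b_j)$. By \eqref{eq:W}, $\sum_jW_j(b_j)\ge\sum_j\E[x_j]=V(P_1,\dots,P_m)$.
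\end{proof}

The first paragraph of the proof also constructs robustly optimal strategies: start from a maximizing split and take any $\sigma$ satisfying \eqref{eq:below}. This is the construction in DIL's Corollary 4.

\subsection{Concavification}

For a function $F$ on $\R^K_-$, let $\conc(F)$ be the smallest concave function above it.

\begin{thm}\label{thm:three}
For any finite $\Theta$ and $A$,
\[
V(P_1,\dots,P_m)=\conc\big(\max\{W_1,\dots,W_m\}\big)(\bv).
\]
\end{thm}

\begin{proof}
Let $S(b)\le0$ be the supremum of $\sum_jW_j(b_j)$ over splits of $b$. By Proposition~\ref{prop:split}, it suffices to show that $S=\conc(\max_jW_j)$.

The constraints in \eqref{eq:W} are homogeneous linear inequalities in $(x_j,b)$. Hence $W_j$ is concave and positively homogeneous, and $W_j(0)=0$. A mixture of splits of $b$ and $b'$ is a split of the same mixture of $b$ and $b'$, so $S$ is concave. Assigning all of $b$ to source $j$ shows that $S\ge W_j$. Finally, if $G$ is concave and $G\ge\max_jW_j$, then every split of $b$ satisfies
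\[
G(b)\ge\frac1m\sum_jG(mb_j)\ge\frac1m\sum_jW_j(mb_j)=\sum_jW_j(b_j).
\]
Thus $G\ge S$.
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{Two States}

DIL derive the value in Theorem~\ref{thm:one} from the minimax theorem, Blackwell's theorem, and the zonotope description of the Blackwell supremum. For uniqueness they add transport duality, complementary slackness, and the seven lemmas of their Appendix B.8. Our proof uses none of these.

The saving comes from asking less of the worst case. The Blackwell supremum is worst for all decision problems at once, which makes it harder to construct and can leave some signal profiles with probability zero. This happens in DIL's own example (their Appendix B.3). Best responding to the supremum then says nothing about behavior at those profiles. Our correlation need only be worst for the problem at hand, and it has full support whenever the sources do. So the inequality \eqref{eq:loss} that gives the value also determines the strategy at every profile where $y_1$ is not a tie.

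\subsection{General States}

DIL prove Theorem~\ref{thm:three} from the adversary's side. They use the minimax theorem and Blackwell's theorem to pass to mean-preserving spreads. Six lemmas then move posteriors onto the extremal beliefs and compute the support function of an intersection of polytopes of posterior distributions. Proposition~\ref{prop:split} works with the agent's payoff vectors instead, and these constructions are not needed. Here we still rely on linear programming duality, so the gain lies in the number of steps and objects.

\section{Conclusion}\label{sec:conclusion}

With two states and two actions, the errors that the best source cannot avoid can be made common to all sources. That fact accounts for both the optimality and the uniqueness of following the best source. In larger problems, any guarantee can be written as a sum of guarantees from individual sources, and the extremal beliefs record how much of the problem each source carries.

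\begin{thebibliography}{99}

\bibitem[Arieli et~al.(2025)]{ABTZ}
I.~Arieli, Y.~Babichenko, I.~Talgam-Cohen, and K.~Zabarnyi.
A random dictator is all you need.
\emph{American Economic Journal: Microeconomics}, 17(1):66--96, 2025.

\bibitem[Bergemann et~al.(2015)]{BBM}
D.~Bergemann, B.~Brooks, and S.~Morris.
The limits of price discrimination.
\emph{American Economic Review}, 105(3):921--957, 2015.

\bibitem[Bertschinger and Rauh(2014)]{BR}
N.~Bertschinger and J.~Rauh.
The Blackwell relation defines no lattice.
\emph{IEEE International Symposium on Information Theory}, 2479--2483, 2014.

\bibitem[Blackwell(1953)]{Blackwell}
D.~Blackwell.
Equivalent comparisons of experiments.
\emph{Annals of Mathematical Statistics}, 24(2):265--272, 1953.

\bibitem[Cheng and B\"orgers(2026)]{CB}
X.~Cheng and T.~B\"orgers.
Diversity, disagreement, and information aggregation.
arXiv:2612.06946, 2026.

\bibitem[de~Oliveira et~al.(2021)]{DIL21}
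H.~de~Oliveira, Y.~Ishii, and X.~Lin.
Robust merging of information.
Working paper, May 2021.

\bibitem[de~Oliveira et~al.(2026)]{DIL}
H.~de~Oliveira, Y.~Ishii, and X.~Lin.
Robust aggregation of correlated information.
arXiv:2106.00088, version of September 2026.

\bibitem[Kertz and R\"osler(1992)]{KR}
R.~P. Kertz and U.~R\"osler.
Stochastic and convex orders and lattices of probability measures, with a martingale interpretation.
\emph{Israel Journal of Mathematics}, 77:129--164, 1992.

\bibitem[Levin et~al.(2009)]{LPW}
D.~A. Levin, Y.~Peres, and E.~L. Wilmer.
\emph{Markov Chains and Mixing Times}.
American Mathematical Society, 2009.

\bibitem[Lipnowski and Mathevet(2017)]{LM}
E.~Lipnowski and L.~Mathevet.
Simplifying Bayesian persuasion.
Working paper, 2017.

\bibitem[Makur and Singh(2023)]{MS}
A.~Makur and J.~Singh.
Doeblin coefficients and related measures.
arXiv:2309.08475, 2023.

\bibitem[Rockafellar(1970)]{Rock}
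R.~T. Rockafellar.
\emph{Convex Analysis}.
Princeton University Press, 1970.

\bibitem[Schrijver(1986)]{Schrijver}
A.~Schrijver.
\emph{Theory of Linear and Integer Programming}.
Wiley, 1986.

\end{thebibliography}

\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:dictionary}}\label{app:dictionary}

\begin{proof}
Let $E=K\cup\{\delta_\theta:\theta\in\Theta\}$ and set $b(\delta_\theta)=0$. Then $H(b)=\{x:e\cdot x\le b(e)\text{ for all }e\in E\}$.

(i) If $x\le\rho(\cdot,\alpha)$, then $e\cdot x\le v(e)$ for all $e\in E$, so $x\in H(\bv)$. Conversely, let $x\in H(\bv)$. The linear function $(\mu,z)\mapsto z-\mu\cdot x$ is bounded below on the epigraph of $v$ and nonnegative at its extreme points. Hence $\mu\cdot x\le v(\mu)$ for every belief $\mu$. Suppose $x$ were outside the closed convex set $\{\rho(\cdot,\alpha):\alpha\in\Delta A\}-\R^\Theta_+$. A strictly separating normal would be nonnegative, so it could be scaled to a belief $\mu$ with $\mu\cdot x>v(\mu)$, a contradiction.

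(ii) The program $h(\mu)=\max_{x\in H(b)}\mu\cdot x$ is feasible and bounded by zero. The function $h$ is convex and at most $b$ on $E$, so $h\le\conv(b)$. By duality, $h(\mu)=\sum_e\lambda_eb(e)$ for some $\lambda\ge0$ with $\sum_e\lambda_ee=\mu$. Summing coordinates gives $\sum_e\lambda_e=1$, so convexity yields $\conv(b)(\mu)\le\sum_e\lambda_eb(e)=h(\mu)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:two}}\label{app:two}

\begin{proof}
The case $n=1$ is immediate, so let $n\ge2$. Both states then have positive prior probability. Identify a belief with the probability $\mu\in[0,1]$ of $\theta_1$, and let $\rho_i(\mu)$ be the expected utility of $a_i$. Write
\[
\rho_{\ell+1}(\mu)-\rho_\ell(\mu)=\gamma_\ell(\mu-k_\ell),\qquad\gamma_\ell>0,\quad 0<k_\ell<1.
\]
We have $k_\ell\le k_{\ell+1}$. Otherwise, mixing $a_\ell$ and $a_{\ell+2}$ in the ratio $\gamma_{\ell+1}:\gamma_\ell$ would strictly dominate $a_{\ell+1}$. At any belief, the profitable steps therefore come first, so
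\begin{equation}\label{eq:hinges}
v(\mu)=\rho_1(\mu)+\sum_\ell\gamma_\ell(\mu-k_\ell)^+,\qquad K=\{k_1,\dots,k_{n-1}\}.
\end{equation}
Let $\overline V$ denote the right side of \eqref{eq:two}, and note that $V_\ell(P_j)=\gamma_\ell\,\E(\mu_j-k_\ell)^+$.

\emph{Lower bound.} By \eqref{eq:hinges}, $\rho_1(\mu)+\sum_\ell\sigma_\ell(\y)\gamma_\ell(\mu-k_\ell)\le v(\mu)$ for all $\mu$ and $\y$. Lemma~\ref{lem:dictionary}(i) then supplies a strategy satisfying \eqref{eq:dom}. Since each $\sigma_\ell$ reads a single source, every such strategy earns at least $\overline V$ under every joint experiment.

\emph{Upper bound.} Define
\[
g(\mu,k)=(\mu-k)^+-\mu(1-k)=\mu k-\min\{\mu,k\}.
\]
This function is symmetric, convex in each argument, and zero when either argument is $0$ or $1$. The slope of $g(\cdot,k)$ rises by one at $k$. Consequently, a convex function that vanishes at $0$ and $1$ and is linear between consecutive points of $K\cup\{0,1\}$ is a nonnegative combination of the functions $g(\cdot,k)$, $k\in K$. The coefficients are its increases in slope.

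Let $\varphi_j(k)=\E\,g(\mu_j,k)$ and $\varphi=\max_j\varphi_j$. By \eqref{eq:hinges}, $v-\sum_\ell\gamma_\ell\,g(\cdot,k_\ell)$ is affine, and it vanishes at $0$ and $1$. It is therefore zero. As all the $\mu_j$ have the same mean, we obtain
\[
v=\sum_\ell\gamma_\ell\,g(\cdot,k_\ell)\qquad\text{and}\qquad\overline V=\sum_\ell\gamma_\ell\,\varphi(k_\ell).
\]
The function $\varphi$ is convex and vanishes at $0$ and $1$. Interpolating it linearly on $K\cup\{0,1\}$ gives $t_k\ge0$ with $\varphi(k')=\sum_{k\in K}t_k\,g(k',k)$ for all $k'\in K$. For any $b\in\R^K_-$, the function $\conv(b)$ is the lower convex hull of points lying over $K\cup\{0,1\}$, so $\conv(b)=\sum_{k'\in K}\beta_{k'}\,g(\cdot,k')$ with $\beta_{k'}\ge0$. By the symmetry of $g$,
\[
W_j(b)=\sum_{k'}\beta_{k'}\varphi_j(k')\le\sum_{k'}\beta_{k'}\varphi(k')=\sum_kt_k\conv(b)(k)\le\sum_kt_k\,b(k).
\]
The last expression is linear in $b$ and does not depend on $j$. Summing over a maximizing split in Proposition~\ref{prop:split} gives
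\[
V(P_1,\dots,P_m)\le\sum_kt_k\,v(k)=\sum_\ell\gamma_\ell\sum_kt_k\,g(k,k_\ell)=\sum_\ell\gamma_\ell\,\varphi(k_\ell)=\overline V.
\]
Together with the lower bound, this proves \eqref{eq:two} and the optimality of every strategy satisfying \eqref{eq:dom}.
\end{proof}

\end{document}
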